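\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remsthm}[thm]{Remarks on Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Ric}{Ric}

\title[Sharp quantitative Lorentzian isoperimetric inequalities]{Sharp quantitative Lorentzian isoperimetric inequalities in curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp stability estimate for the Bahn--Ehrlich isoperimetric inequality in globally hyperbolic spacetimes with a timelike lower Ricci bound. It gives the least possible deficit for each value of the asymmetry. Under the strong energy condition it extends, with the same constant, the quadratic estimate of Lange and Peteranderl for Minkowski cones. We also prove optimal stability for the Cavalletti--Mondino inequality between two hypersurfaces and find the best constant in its refined form, which was unknown even in Minkowski space. In Minkowski cones we determine the optimal modulus of Hausdorff stability in every dimension, and the asymptotically sharp constant for $C^1$-cones of dimension at least three. A collapsing dust cloud shows that the strong energy condition alone does not give Hausdorff stability.
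\end{abstract}

\maketitle

\section{Introduction and main results}

A sharp geometric inequality is stable if a small deficit forces closeness to an extremal configuration. The Euclidean isoperimetric deficit controls the square of the Fraenkel asymmetry \cite{FMP08,FMP10}, also inside convex cones \cite{FI13}. For convex or nearly spherical sets it even controls the Hausdorff distance to a ball \cite{Fu89}.

In Lorentzian signature, volume bounds area from above. Let $S$ be an achronal hypersurface in the future of the origin of Minkowski space $\Lo^{n+1}$. Let $C(S)$ be the union of the segments from the origin to $S$, and let $m$ be the hyperbolic measure of the set of their directions. Bahn and Ehrlich \cite{BE99} proved that the area $A(S)$ and the volume $V(C(S))$ satisfy
\begin{equation}\label{eq:BE}
\delta_{BE}(S)\coloneqq\frac{m\,t_0^n}{A(S)}-1\geq0\,,\qquad\text{where}\quad \frac{m\,t_0^{n+1}}{n+1}=V(C(S))\,.
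\end{equation}
There are versions for surfaces \cite{Ba99} and warped products \cite{ACKW09,LS21}. Cavalletti and Mondino \cite{CM25} found a different inequality that needs only a timelike Ricci bound. Under such bounds, level sets of the Lorentzian distance were estimated in \cite{TG13,GS21,Br24}.

The stability of these inequalities was first studied by Lange and Peteranderl \cite{LP25}. Their main result, \cite[Theorem~1.1]{LP25}, bounds the Fraenkel asymmetry $A_F$ by
\begin{equation}\label{eq:LP}
A_F(S)^2\leq\frac{2(n+1)^2}{n}\,\delta_{BE}(S)\,,
\end{equation}
with optimal constant. They also treat the Cavalletti--Mondino inequality and obtain Hausdorff estimates. All their results concern cones in Minkowski space, and we know of no such stability estimate in a curved spacetime. We remove the flatness assumption at no cost in the constant, replace the square in \eqref{eq:LP} by the optimal function, and answer the questions raised in \cite[Subsection~1.3]{LP25}.
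\vspace{0.2cm}

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $n+1\geq2$. Let $P\subset M$ be a point or a smooth spacelike Cauchy hypersurface, and let $\tau$ be the Lorentzian distance from $P$. The future unit timelike vectors normal to $P$ form a Riemannian manifold $\Sigma$, which is $\HH^n$ in the first case and is identified with $P$ in the second. We denote its measure by $\mu$ and the geodesic with initial velocity $x\in\Sigma$ by $\gamma_x$. A \emph{ray} is an initial segment of some $\gamma_x$ on which $\tau(\gamma_x(t))=t$, and $c(x)$ is the supremum of the lengths of these segments.

Let $S\subset I^+(P)$ be an achronal Lipschitz hypersurface, possibly disconnected or with boundary. Let $\Omega\subset\Sigma$ be the set of directions of the rays that end on $S$, and let $f(x)$ be the length of such a ray. We put
\begin{align*}
C(S)&\coloneqq\{\gamma_x(t)\mid x\in\Omega,\ 0<t<f(x)\}\,,& V&\coloneqq V(C(S))\,,\\
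B_t&\coloneqq\{\gamma_x(t')\mid x\in\Omega,\ 0<t'<\min\{t,c(x)\}\}\,,& m&\coloneqq\mu(\Omega)\,.
\end{align*}
Throughout we assume $V<\infty$ and, to exclude a trivial case, $A(S)>0$. The Fraenkel asymmetry is
\[
A_F(S)\coloneqq\frac{V(C(S)\Delta B_t)}{V}\,,\qquad\text{where $t\in(0,\infty]$ satisfies } V(B_t)=V\,.
\]
We also use the radius $t_0$ from \eqref{eq:BE} and set
\begin{equation}\label{eq:AFplus}
A_F^+(S)\coloneqq\frac{2\,V(C(S)\cap\{\tau>t_0\})}{V}\,.
\end{equation}
In Minkowski space both quantities equal the asymmetry in \eqref{eq:LP}. The \emph{strong energy condition} asks that $\Ric(X,X)\geq0$ for timelike $X$. We abbreviate
\[
r\coloneqq\frac n{n+1}\,,\qquad s\coloneqq\frac1{n+1}\,.
\]

\begin{thm}[Optimal stability under the strong energy condition]\label{thm:main}
Let $M$ satisfy the strong energy condition, let $P$ be a point, and let $m<\infty$. Then $A_F(S)\leq A_F^+(S)$ and
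\begin{equation}\label{eq:main}
\frac1{1+\delta_{BE}(S)}\leq\Phi_n\Big(\frac{A_F^+(S)}2\Big)\leq1-\frac{n}{2(n+1)^2}\,A_F^+(S)^2\,,
\end{equation}
where
\[
\Phi_n(a)\coloneqq\max_{a\leq\sigma\leq1}\big\{\sigma^s(\sigma-a)^r+(1-\sigma)^s(1-\sigma+a)^r\big\}\,.
\]
In particular, \eqref{eq:LP} holds in $M$. Moreover, for every $a\in[0,1)$ there is a hypersurface in $\Lo^{n+1}$ with $A_F(S)=A_F^+(S)=2a$ and equality in the first inequality.
\end{thm}

\addtocounter{thm}{-1}
\begin{remsthm}
(i) Unlike \eqref{eq:LP}, the estimate forces $\delta_{BE}\to\infty$ as $A_F\to2$. For $n=1$ one has $\Phi_1(a)=\sqrt{1-a^2}$.

(ii) The asymmetry $A_F^+$ detects curvature as well as the shape of $S$. It is the normalized $L^1$-distance in $T_PM$ between the volume measure of $C(S)$, pulled back by the exponential map, and the Lebesgue measure of the flat sector of radius $t_0$; see \eqref{eq:L1}.

(iii) We use achronality only in two ways: no ray meets $S$ twice, and every point of $S$ has a neighborhood in which $S$ is achronal. The hypersurfaces of \cite{LP25} are achronal only within a cone, but their interiors have both properties. Hence the theorem contains \cite[Theorem~1.1]{LP25}.

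(iv) The proof bounds a flux that dominates $A(S)$. If $S$ is smooth, spacelike and disjoint from the cut locus, this flux is $\int_S\cosh\theta\dd A$, where $\theta$ is the hyperbolic angle between the normal and the ray. So $\frac1{mt_0^n}\int_S(\cosh\theta-1)\dd A$ may be added to the left side of \eqref{eq:main}, in the spirit of Fusco and Julin \cite{FJ14}.
\end{remsthm}

Theorem~\ref{thm:main} is a special case of a result for general Ricci bounds, in which $P$ may also be a hypersurface. Let $K\in\R$ and assume
\begin{equation}\label{eq:Ric}
\Ric(X,X)\geq nK\qquad\text{for all unit timelike }X\,.
\end{equation}
If $P$ is a hypersurface, assume also that its future mean curvature satisfies $H\leq n\lambda$ for some $\lambda\in\R$. Let $y$ solve $y''=-Ky$, with $(y(0),y'(0))=(0,1)$ for a point and $(y(0),y'(0))=(1,\lambda)$ for a hypersurface. The constant $\kappa\coloneqq y'^2+Ky^2$ equals $1$ and $\lambda^2+K$, respectively. Let $T\in(0,\infty]$ be the first positive zero of $y$, and define
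\[
v(t)\coloneqq\int_0^ty^n\,,\qquad \I\coloneqq y^n\circ v^{-1}\,.
\]
Now $t_0$ is determined by $v(t_0)=\bar v\coloneqq V/m$, and $A_F^+$ is again given by \eqref{eq:AFplus}. For $b\geq0$ set
\[
\Phi(\bar v,b)\coloneqq\sup_\sigma\Big\{\sigma\,\I\Big(\bar v-\frac b\sigma\Big)+(1-\sigma)\,\I\Big(\bar v+\frac b{1-\sigma}\Big)\Big\}\,,
\]
where $\sigma\in(0,1)$ ranges over the values for which both arguments lie in $(0,v(T))$.

\begin{thm}[Optimal stability under a timelike Ricci bound]\label{thm:K}
In this situation, let $\kappa>0$ and $m<\infty$. Then $0<t_0<T$, $A_F(S)\leq A_F^+(S)$, and
\begin{equation}\label{eq:K}
A(S)\leq m\,\Phi\Big(\bar v,\frac{\bar v A_F^+(S)}2\Big)\leq m\,y(t_0)^n-\frac{n\kappa V^2}{2m\,y(t_0)^{n+2}}\,A_F^+(S)^2\,.
\end{equation}
Moreover, the first bound is optimal for all values of $m$, $V$ and $A_F^+$ that occur, and the coefficient of $A_F^+(S)^2$ is optimal for all $m$ and $V$.
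\end{thm}

The proof rests on one observation. By the Raychaudhuri equation, the volume density along a ray is the model density $y^n$ times a nonincreasing factor. The layer cake formula therefore writes each curved ray as a superposition of model rays of different lengths. This preserves the distribution of $\tau$ on $C(S)$ and can only increase the area. What remains is a one-dimensional problem that no longer involves $M$.
\vspace{0.2cm}

The same idea applies to the inequality of Cavalletti and Mondino, for which no mean curvature bound is needed. With $\ell\coloneqq\inf_S\tau>0$, its deficit, the volume excess, and the refined deficit introduced in \cite{LP25} are
\[
\delta_{CM}(S)\coloneqq\frac{(n+1)V}{\ell A(S)}-1\,,\qquad
\mathcal E(S)\coloneqq\frac{V(C(S)\setminus B_\ell)}{(n+1)V}\,,\qquad
\delta_{CM}^*\coloneqq\delta_{CM}-\mathcal E\,.
\]

\begin{thm}[Optimal stability for the Cavalletti--Mondino inequality]\label{thm:CM}
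Let $M$ satisfy the strong energy condition, let $P$ be a point or a smooth spacelike Cauchy hypersurface, and let $\ell>0$. Then
\[
A_F(S)\leq2(n+1)\,\delta_{CM}(S)\qquad\text{and}\qquad A_F(S)^2\leq C_n^*\,\delta^*_{CM}(S)\,,
\]
where
\[
C_n^*\coloneqq\frac{16(n+1)^2k_n}{n(k_n+1)^3}\,,\qquad k_n\coloneqq\frac12\Big(1+\sqrt{9+\frac{16}n}\Big)\,.
\]
Moreover, both constants are optimal, already in $\Lo^{n+1}$.
\end{thm}

For Minkowski cones, the first estimate and its optimality are \cite[Corollary~1.3]{LP25}. The best constant in the second was shown there to lie between $n+1$ and $2(n+1)^2/n$, and its value was left open. We have $C_1^*=3$ and $C_n^*/n\to32/27$.
\vspace{0.2cm}

We turn to uniform closeness. Let $\Omega\subset\HH^n$ be a compact Lipschitz domain. The Cauchy hypersurfaces of the cone $\R_+\Omega\subset\Lo^{n+1}$ are the graphs $\{f(x)x\mid x\in\Omega\}$ for which $\ln f$ is $1$-Lipschitz in the intrinsic metric of $\Omega$. Their Hausdorff asymmetry is
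\[
A_H(S)=\frac12\Big(1-\frac{\min f}{\max f}\Big)\,.
\]
Both facts are taken from \cite{LP25}. By \cite[Corollary~1.7]{LP25}, the deficits $\delta_{BE}$ and $\delta^*_{CM}$ control $A_H^{2(n+1)}$, and $\delta_{CM}$ controls $A_H^{n+1}$. The optimal exponents were left as a problem. To state the answer, put
\[
\omega_1(h)\coloneqq h^2\,,\qquad\omega_2(h)\coloneqq\frac{h^2}{\ln(1/h)}\,,\qquad\omega_n(h)\coloneqq h^n\quad(n\geq3)\,,
\]
and let $b_n\coloneqq\int_0^\infty(1+t^{2n-2})^{-1/2}\dd t$ for $n\geq3$.

\begin{thm}[Optimal Hausdorff stability]\label{thm:H}
Let $\Omega\subset\HH^n$ be a compact Lipschitz domain. There is $c_\Omega>0$ such that every Cauchy hypersurface $S$ of $\R_+\Omega$ satisfies
\begin{equation}\label{eq:H}
\omega_n(A_H(S))\leq c_\Omega\,\delta_{BE}(S)\leq c_\Omega\,\delta^*_{CM}(S)\leq c_\Omega\,\delta_{CM}(S)\,.
\end{equation}
If $n=1$, then also $A_H(S)^{3/2}\leq c_\Omega\,\delta_{CM}(S)$. For every $\Omega$ these rates are optimal as $A_H\to0$: the modulus $\omega_n$ for $\delta_{BE}$, for $\delta^*_{CM}$ and, if $n\geq2$, for $\delta_{CM}$, and the exponent $3/2$ if $n=1$.

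If $n\geq2$ and $\Omega$ has a $C^1$-boundary, then
\begin{equation}\label{eq:Hconst}
\liminf_{A_H(S)\to0}\frac{\mu(\Omega)\,\delta_{BE}(S)}{\omega_n(A_H(S))}=
\begin{cases}\pi&\text{if }n=2\,,\\[2pt] \dfrac{|\Sph^{n-1}|}{n\,b_n^{n-1}}&\text{if }n\geq3\,.\end{cases}
\end{equation}
\end{thm}

The gain over \cite{LP25} comes from the gradient term in the area, which is discarded when one passes through the Fraenkel asymmetry. One may hope that Theorem~\ref{thm:H} extends to the setting of Theorem~\ref{thm:K}. It does not, because a black hole of arbitrarily small mass can form.

\begin{prp}[Failure of Hausdorff stability]\label{prp:dust}
There are four-dimensional globally hyperbolic spacetimes $M_\varepsilon$ satisfying the strong energy condition, with the following properties. They have Cauchy hypersurfaces $P_\varepsilon\cong\R^3$ with $H=3$ whose metrics converge uniformly to the hyperbolic metric as $\varepsilon\to0$. They contain achronal Lipschitz hypersurfaces $S_\varepsilon$, for which $\Omega$ is a fixed ball, such that, with $y(t)=1+t$,
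\[
\lim_{\varepsilon\to0}\frac{A(S_\varepsilon)}{m\,y(t_0)^3}=1\,,\qquad\text{but}\qquad\min_{S_\varepsilon}\tau<1\quad\text{and}\quad\max_{S_\varepsilon}\tau=2\,.
\]
\end{prp}

\subsection{Comparison with functional inequalities}
The one-dimensional problem behind Theorem~\ref{thm:K} is to minimize an $f$-divergence for given total variation. Its reduction to two-point distributions is classical \cite{Gi06}, and in Minkowski space it is the splitting used in \cite[Subsection~4.3]{LP25}. The quadratic bound is a Pinsker inequality, and we derive it with Gilardoni's comparison function $z^2/(1+wz)$ \cite{Gi10}. For powers this recovers \cite[Proposition~4.1]{LP25}.

The constant in \eqref{eq:Hconst} is the Born--Infeld energy of a point charge, or equivalently the area loss of a maximal hypersurface with a conical singularity \cite{Ec86}. For related sharp bounds of the supremum norm by the energy on $\R^n$, $n\geq3$, see \cite{BCF19}.

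\subsection{Structure of the paper}
Section~\ref{sec:prel} collects standard facts about rays. Section~\ref{sec:repr} contains the reduction to model rays. Theorems~\ref{thm:main} and~\ref{thm:K} are proved in Section~\ref{sec:BE}, and Theorem~\ref{thm:CM} in Section~\ref{sec:CM}. Section~\ref{sec:H} treats Theorem~\ref{thm:H} and Proposition~\ref{prp:dust}.

\subsection{Sharpness of the results and open problems}
A third question in \cite{LP25} concerns $L^p$-stability with constants independent of the cone. Consider the distance $\inf_t\|f-t\|_{L^p}/\|f\|_{L^p}$. For $p\leq n+1$ it is controlled by the estimates in \cite[Appendix~A]{LP25}. For $p>n+1$ it is not. Indeed, in the examples of Subsection~\ref{subsec:sharp} take $f=\Lambda$ on a fraction $\Lambda^{-p}$ of $\Omega$ and $f=1$ on the rest. As $\Lambda\to\infty$, all three deficits tend to $0$, while the distance tends to $2^{-1/p}$.

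We do not treat nonsmooth $P$ or the synthetic spacetimes of \cite{CM25}. Proposition~\ref{prp:dust} concerns $n=3$ and a hypersurface $P$. It leaves open whether the strong energy condition gives a one-sided uniform estimate for $\sup_S\tau$.

\section{Preliminaries}\label{sec:prel}

\subsection{Rays and Jacobians}
We use the signature $-+\dots+$ and the following facts; see \cite[Chapters~10 and~14]{On83} and \cite{TG13}. The function $\tau$ is lower semicontinuous, so $c$ is Borel. Every point of $I^+(P)$ is the endpoint of a ray. The map $\gamma(t,x)\coloneqq\gamma_x(t)$ is smooth, and on $\{0<t<c(x)\}$ it is injective with invertible differential. By the Gauss lemma,
\[
\gamma^*g=-\mathrm dt^2+h_t
\]
with positive semidefinite forms $h_t$ on $T_x\Sigma$. Let $J(t,x)\coloneqq\sqrt{\det h_t}$, computed with respect to the metric of $\Sigma$. Then
\begin{equation}\label{eq:vol}
V(\gamma(U))=\int_UJ\dd t\dd\mu\qquad\text{for Borel sets }U\subset\{0<t<c(x)\}\,.
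\end{equation}

Under \eqref{eq:Ric}, the Raychaudhuri equation gives for $j\coloneqq J(\cdot,x)^{1/n}$
\begin{equation}\label{eq:Ray}
j''\leq-Kj\qquad\text{on }(0,c(x))\,.
\end{equation}
The initial values $(j(0),j'(0))$ are $(0,1)$ for a point and $(1,H(x)/n)$ for a hypersurface. In the situation of Theorem~\ref{thm:K}, the Wronskian $j'y-jy'$ is therefore nonpositive at $0$ and nonincreasing as long as $y>0$. Hence
\begin{equation}\label{eq:mono}
c(x)\leq T\,,\qquad\text{and $J(t,x)/y(t)^n$ is nonincreasing on $(0,c(x))$ with limit $1$ at $0$.}
\end{equation}
If $K=0$, then $j$ is positive and concave. So $J(t,x)/t^n$ is nonincreasing on $(0,c(x))$, whatever the mean curvature is.

\subsection{Notions of distance}
Suppose that $V(B_t)<\infty$ for all finite $t$, as will be checked below. Then $V(B_t)$ is continuous in $t$, and $B_\infty\supset C(S)$. Thus there is $t\in(0,\infty]$ with $V(B_t)=V$, and any two such sets $B_t$ differ by a null set. For this $t$ we have $A_F(S)=2V(C(S)\setminus B_t)/V$. Consequently, for every $t'>0$,
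\begin{equation}\label{eq:AFbound}
V(B_{t'})\leq V\quad\Longrightarrow\quad A_F(S)\leq\frac{2\,V(C(S)\cap\{\tau>t'\})}V\,.
\end{equation}

In the situation of Theorem~\ref{thm:K}, the functions $J\,1_{\{t<f\}}$ and $y^n1_{\{t<t_0\}}$ on $(0,T)\times\Omega$ both have integral $V$. Since $J\leq y^n$, the positive part of their difference is $J\,1_{\{t_0\leq t<f\}}$. Hence
\begin{equation}\label{eq:L1}
A_F^+(S)=\frac1V\int_\Omega\int_0^T\big|J\,1_{\{t<f\}}-y^n1_{\{t<t_0\}}\big|\dd t\dd\mu\,.
\end{equation}

\section{Functional representation in a curved spacetime}\label{sec:repr}

\subsection{Graphs and area}
The area $A(S)$ is the integral of the almost everywhere defined, possibly degenerate, area element of $g|_{TS}$. In the next lemma $S$ is allowed to meet the cut locus of $P$.

\begin{lem}\label{lem:area}
The set $\Omega$ and the function $f$ are Borel, and
\[
A(S)\leq\int_\Omega J(f(x),x)\dd\mu(x)\,.
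\]
\end{lem}

\begin{proof}
The set $Z\coloneqq\{(t,x)\mid t>0,\ \tau(\gamma(t,x))=t,\ \gamma(t,x)\in S\}$ is Borel. It is the graph of $f$, and $\gamma(Z)=S$.

Fix a point of $Z$ and a neighborhood $U$ of its image in which $S$ is achronal. Choose a neighborhood $(t_-,t_+)\times B$ of the point, with $B$ a convex ball of $\Sigma$, that is mapped into $U$ and on which $h_t\leq L^2g_\Sigma$ for some $L$. Suppose that two points $(t_1,x_1)$, $(t_2,x_2)$ of $Z$ in this neighborhood satisfy $t_2-t_1>L\,d_\Sigma(x_1,x_2)$. Then $\gamma$ maps the product geodesic between them to a timelike curve in $U$ with both ends on $S$, which is impossible. By McShane's extension theorem, $Z$ is thus locally contained in the graph of a Lipschitz function.

It follows that $\Omega$ is a countable disjoint union of Borel sets $\Omega_i$ on which $f$ agrees with Lipschitz functions $f_i$. The maps $\Psi_i(x)\coloneqq\gamma(f_i(x),x)$ are locally Lipschitz near $\Omega_i$, and the sets $\Psi_i(\Omega_i)$ cover $S$.

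Let $x\in\Omega_i$ be a density point of $\Omega_i$ at which $f_i$ is differentiable. The image of $\mathrm d\Psi_i$ at $x$ contains no timelike vector, since otherwise $\Psi_i(x)$ could be joined to nearby points of $S$ by short timelike curves. Hence, at $x$,
\[
0\leq\Psi_i^*g=h_{f(x)}-\mathrm df_i\otimes\mathrm df_i\leq h_{f(x)}\,,
\]
and so $\sqrt{\det\Psi_i^*g}\leq J(f(x),x)$. The area formula \cite{EG15} gives $A(\Psi_i(\Omega_i))\leq\int_{\Omega_i}J(f(x),x)\dd\mu$. Summing over $i$ proves the lemma.
\end{proof}

In particular, $A(S)>0$ implies $m>0$ and $V>0$.

\subsection{Reduction to model rays}
Let $y$ be either the function of Theorem~\ref{thm:K} or, under the strong energy condition, the function $y(t)=t$ with $T=\infty$. In both cases $\rho(t,x)\coloneqq J(t,x)/y(t)^n$ is nonincreasing in $t\in(0,c(x))$. As before, let $v(t)=\int_0^ty^n$. On $\hat\Omega\coloneqq\Omega\times(0,\infty)$, with the measure $\hat\mu\coloneqq\mu\otimes\mathrm dz$, define
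\[
F(x,z)\coloneqq\sup\{t\in(0,f(x))\mid\rho(t,x)>z\}\,,\qquad\sup\emptyset\coloneqq0\,.
\]
We regard $(x,z)$ as a model ray of length $F(x,z)$.

\begin{lem}\label{lem:flat}
For all $t\in[0,T)$ we have
\[
V(C(S)\cap\{\tau>t\})=\int_{\hat\Omega}\big(v(F)-v(t)\big)_+\dd\hat\mu\,,\qquad
A(S)\leq\int_{\{F=f\}}y(F)^n\dd\hat\mu\,.
\]
\end{lem}

\begin{proof}
The function $\rho(\cdot,x)$ is continuous and nonincreasing. So for $t'>0$ we have $t'<F(x,z)$ if and only if $t'<f(x)$ and $z<\rho(t',x)$. Thus $F$ is Borel and
\[
J(t',x)\,1_{\{t'<f(x)\}}=y(t')^n\int_0^\infty1_{\{t'<F(x,z)\}}\dd z\,.
\]
Integrating over $t'>t$ and $x\in\Omega$ gives the first claim by \eqref{eq:vol}.

Next, $F(x,z)=f(x)$ whenever $z<\rho(f(x)-,x)$. Moreover, $J(f(x),x)=y(f(x))^n\rho(f(x)-,x)$ by continuity. The second claim now follows from Lemma~\ref{lem:area}.
\end{proof}

\section{Stability of the Bahn--Ehrlich inequality}\label{sec:BE}

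\subsection{A quantitative Jensen inequality}
Let $G$ be a random variable with mean $\bar v$, and suppose that $b\coloneqq\E(G-\bar v)_+>0$. Let $\sigma\in(0,1)$ be the probability of $\{G\leq\bar v\}$. The means of $G$ on this event and on its complement are
\begin{equation}\label{eq:vpm}
v_-\coloneqq\bar v-\frac b\sigma\,,\qquad v_+\coloneqq\bar v+\frac b{1-\sigma}\,.
\end{equation}
For concave $\I$, Jensen's inequality on the two events gives
\begin{equation}\label{eq:two}
\E\,\I(G)\leq\sigma\I(v_-)+(1-\sigma)\I(v_+)\,.
\end{equation}

\begin{lem}\label{lem:Jensen}
Let $\I$ be smooth on an open interval containing the numbers $v_\pm$ from \eqref{eq:vpm}. Assume that $\I''<0$ and that $|\I''|^{-1/3}$ is concave. Put $w\coloneqq-\I'''(\bar v)/(3\I''(\bar v))$ and $\sigma_1\coloneqq\sigma-wb$. Then $0<\sigma_1<1$ and
\[
\I(\bar v)-\sigma\I(v_-)-(1-\sigma)\I(v_+)\geq\frac{|\I''(\bar v)|\,b^2}{2\sigma_1(1-\sigma_1)}\geq2|\I''(\bar v)|\,b^2\,.
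\]
\end{lem}

\begin{proof}
Let $\beta\coloneqq|\I''(\bar v)|$. A concave function lies below its tangents, so
\[
0<|\I''(\bar v+z)|^{-1/3}\leq\beta^{-1/3}(1+wz)
\]
on the whole interval. Hence $1+wz>0$ and $-\I''(\bar v+z)\geq\beta(1+wz)^{-3}$. The second derivative of $z^2/(1+wz)$ is $2(1+wz)^{-3}$. Integrating twice from $z=0$, we obtain
\[
\I(\bar v)+\I'(\bar v)z-\I(\bar v+z)\geq\frac\beta2\,\frac{z^2}{1+wz}\,.
\]
Take $z=-b/\sigma$ and $z=b/(1-\sigma)$, with weights $\sigma$ and $1-\sigma$. The positivity of $1+wz$ at these points says that $0<\sigma_1<1$. The linear terms cancel, and the right sides add up to $\frac\beta2b^2\big(\frac1{\sigma_1}+\frac1{1-\sigma_1}\big)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:K} and \ref{thm:main}}
We first check that $\I=y^n\circ v^{-1}$ satisfies the assumptions of Lemma~\ref{lem:Jensen} on $(0,v(T))$. Since $v'=y^n$ and $yy''-y'^2=-\kappa$, we have
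\[
\I'(v(t))=\frac{ny'(t)}{y(t)}\,,\qquad\I''(v(t))=-\frac{n\kappa}{y(t)^{n+2}}<0\,.
\]
So $|\I''|^{-1/3}$ is a positive multiple of $y^{(n+2)/3}$. Its derivative with respect to $v$ is a positive multiple of $y'y^{-q}$, where $q\coloneqq(2n+1)/3\geq1$. This function is decreasing, because
\[
(y'y^{-q})'=-y^{-q-1}\big(\kappa+(q-1)y'^2\big)<0\,.
\]

By \eqref{eq:mono}, $F$ is positive on $\Omega\times(0,1)$ and vanishes elsewhere. We equip this set with the probability measure $\hat\mu/m$ and put $G\coloneqq v(F)\in(0,v(T)]$. Lemma~\ref{lem:flat} gives
\[
\E\,G=\bar v\,,\qquad A(S)\leq m\,\E\,\I(G)\,.
\]
We claim that $\bar v<v(T)$. If $T=\infty$, then $K\leq0$ and $y'\geq\sqrt\kappa$, so $v(T)=\infty$. If $T<\infty$ and $\bar v=v(T)$, then $F=T$ almost everywhere and $A(S)=0$, which we excluded. Thus $0<t_0<T$.

Since $V(B_t)\leq m\,v(\min\{t,T\})$, the asymmetry $A_F(S)$ is well defined. By \eqref{eq:AFbound} with $t'=t_0$ it is at most $A_F^+(S)$. Lemma~\ref{lem:flat} also gives
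\[
b\coloneqq\E(G-\bar v)_+=\frac{\bar v\,A_F^+(S)}2\,.
\]

If $b=0$, then $G=\bar v$ almost surely and \eqref{eq:K} is clear. Otherwise \eqref{eq:two} applies, with $0<v_-$ and $v_+\leq v(T)$. If $v_+=v(T)<\infty$, a slightly smaller $\sigma$ is admissible in the definition of $\Phi$, and $\I$ is continuous on $[0,v(T)]$. In all cases we obtain $A(S)\leq m\,\Phi(\bar v,b)$. By Lemma~\ref{lem:Jensen},
\[
\Phi(\bar v,b)\leq y(t_0)^n-\frac{2n\kappa\,b^2}{y(t_0)^{n+2}}\,.
\]
This proves \eqref{eq:K}.

For Theorem~\ref{thm:main} take $y(t)=t$. Then $\kappa=1$, $\I(v)=((n+1)v)^r$, and $\Phi(\bar v,a\bar v)=t_0^n\Phi_n(a)$. Dividing \eqref{eq:K} by $mt_0^n$ yields \eqref{eq:main}. The optimality statements are proved next.\hfill\qed

\subsection{Sharpness of the profile and of the constants}\label{subsec:sharp}
Let $\Sigma$ be complete and simply connected with constant curvature $-\kappa$. The metric $-\mathrm dt^2+y(t)^2g_\Sigma$ has constant curvature and gives equality in \eqref{eq:Ric}. If $P$ is a hypersurface, take $M=(-\varepsilon,T)\times\Sigma$ and $P=\{t=0\}$.

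If $P$ is a point, this is the metric of Minkowski, de Sitter or anti-de Sitter space in polar coordinates about $P$. The last of these is not globally hyperbolic. There we take for $M$ the diamond $\{0<t<T\}$, moved slightly into the past by an isometry so that it contains $P$ and the compact hypersurface below. In all cases $\tau=t$ and $J=y^n$.

Given $m$, $\bar v$, $b$ and an admissible $\sigma$, define $t_\pm$ by $v(t_\pm)=v_\pm$. As in \cite[Subsection~4.4]{LP25}, we use hypersurfaces with two levels. Choose closed balls $\Omega_-,\Omega_+\subset\Sigma$ of measures $\sigma m$ and $(1-\sigma)m$ whose distance exceeds $\int_{t_-}^{t_+}\mathrm dt/y$. Then
\[
S\coloneqq(\{t_-\}\times\Omega_-)\cup(\{t_+\}\times\Omega_+)
\]
is achronal, and
\[
V=m\bar v\,,\qquad A_F^+(S)=\frac{2b}{\bar v}\,,\qquad A(S)=m\big(\sigma\I(v_-)+(1-\sigma)\I(v_+)\big)\,.
\]
Taking the supremum over $\sigma$ shows that the first bound in \eqref{eq:K} is optimal. For $\sigma=1/2$ and $b\to0$ we have $A(S)/m=\I(\bar v)-2|\I''(\bar v)|b^2+o(b^2)$, so the coefficient in the second bound is optimal too.

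Finally, let $0<a<1$. The function maximized in $\Phi_n(a)$ has slope $+\infty$ at $\sigma=a$ and slope $-\infty$ at $\sigma=1$. So its maximum is attained at an admissible $\sigma$, which gives the equality case in Theorem~\ref{thm:main}. For $a=0$ take a piece of a hyperboloid.

\section{Stability of the Cavalletti--Mondino inequality}\label{sec:CM}

\subsection{A Jensen inequality with a lower bound}
For $0<\sigma<1$ let
\[
\phi_1(\sigma)\coloneqq\frac{n+2}{\sigma^2}\,,\qquad\phi_2(\sigma)\coloneqq\frac n{\sigma(1-\sigma)}\,.
\]
Both functions are convex. In terms of $k=\sigma/(1-\sigma)$, the equation $\phi_1'+\phi_2'=0$ reads $nk(k-1)=2(n+2)$, and its positive root is $k_n>2$. Hence $\phi_1+\phi_2$ is minimal at $\sigma_*\coloneqq k_n/(k_n+1)>2/3$. Its minimum is
\[
\Lambda_n\coloneqq(n+2+nk_n)\frac{(k_n+1)^2}{k_n^2}=\frac{n(k_n+1)^3}{2k_n}\,.
\]
Note that $C_n^*=8/(s^2\Lambda_n)$.

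\begin{lem}\label{lem:CM}
Let $0\leq\varepsilon<1$, and let $G\geq1-\varepsilon$ be a random variable with $\E\,G=1$. Then $a\coloneqq\E(G-1)_+$ satisfies
\[
\frac{(1-\varepsilon)^{-s}}{\E\,G^r}-1-s\varepsilon\geq\frac{s^2\Lambda_n}2\,a^2\,.
\]
\end{lem}

\begin{proof}
Denote the left side by $\Delta$. Since $\E\,G^r\leq1$, it is nonnegative and increasing in $\varepsilon$. We may assume $a>0$. Let $\sigma$ be the probability of $\{G\leq1\}$, so that $a=\E(1-G)_+\leq\sigma\varepsilon$. By monotonicity it suffices to bound $\Delta$ with $\varepsilon$ replaced by $a/\sigma$. The lower bound on $G$ is not used again.

With $D\coloneqq1-\E\,G^r\geq0$ we have
\begin{equation}\label{eq:Delta}
\Delta\geq(1-\varepsilon)^{-s}(1+D)-1-s\varepsilon\geq\big[(1-\varepsilon)^{-s}-1-s\varepsilon\big]+(1+s\varepsilon)D\,.
\end{equation}
Apply \eqref{eq:two} and Lemma~\ref{lem:Jensen} to $\I(v)=v^r$ at $\bar v=1$, where $w=(1+s)/3$. Since $r=ns$, this gives
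\[
D\geq\frac{s^2a^2}2\,\phi_2(\sigma_1)\,,\qquad\sigma_1=\sigma-\frac{1+s}3\,a\in(0,1)\,.
\]

Next, with $w'\coloneqq(2+s)/6$, we claim that
\[
(1-\varepsilon)^{-s}-1-s\varepsilon\geq\frac{s(1+s)}2\,\frac{\varepsilon^2}{(1-w'\varepsilon)^2}\,.
\]
Both sides are power series with the same coefficient of $\varepsilon^2$. The ratio of the coefficients of $\varepsilon^{i+1}$ and $\varepsilon^i$ is $(s+i)/(i+1)$ on the left and $w'i/(i-1)$ on the right. These ratios agree for $i=2$. For $i\geq3$ the first is at least $3/4$ and the second at most $5/8$. The claim follows. Since $1+s=(n+2)s$, its right side equals $\frac12s^2a^2\phi_1(\sigma_2)$, where
\[
\sigma_2\coloneqq\sigma-w'a=\sigma_1+\frac{sa}6\in(0,1)\,.
\]

We insert both estimates into \eqref{eq:Delta} and use $\phi_2\geq4n$ and $\varepsilon\geq a$. This gives
\[
\frac{2\Delta}{s^2a^2}\geq\phi_1(\sigma_2)+\phi_2(\sigma_1)+4nsa\,.
\]
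The tangents of $\phi_1$ and $\phi_2$ at $\sigma_*$ have the slopes $-L$ and $L$, where
\[
L=\frac{2(n+2)}{\sigma_*^3}\leq\frac{27}4(n+2)<24n\,.
\]
By convexity, $\phi_1(\sigma_2)+\phi_2(\sigma_1)\geq\Lambda_n-L(\sigma_2-\sigma_1)\geq\Lambda_n-4nsa$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CM}}
We use Lemma~\ref{lem:flat} with $y(t)=t$. Let $X\coloneqq\{F\geq\ell\}\subset\hat\Omega$ and $m_1\coloneqq\hat\mu(X)$. Since $f\geq\ell$, the lemma gives
\[
A(S)\leq\int_XF^n\dd\hat\mu\,,\qquad V_1\coloneqq s\int_XF^{n+1}\dd\hat\mu\leq V\,.
\]
In particular, $0<m_1<\infty$. Define $t_1\geq\ell$ and $\varepsilon\in[0,1)$ by
\[
s\,m_1t_1^{n+1}=V_1\,,\qquad1-\varepsilon=(\ell/t_1)^{n+1}\,.
\]
On $X$ with the probability measure $\hat\mu/m_1$, the variable $G\coloneqq(F/t_1)^{n+1}$ has mean $1$ and is at least $1-\varepsilon$. Let $a\coloneqq\E(G-1)_+$. By Lemma~\ref{lem:flat},
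\[
V(C(S)\cap\{\tau>\ell\})=V_1\varepsilon\,,\qquad V(C(S)\cap\{\tau>t_1\})=V_1a\,.
\]
Together with $V_1\leq V$, this shows that
\begin{equation}\label{eq:CMred}
\mathcal E(S)\leq s\varepsilon\,,\qquad1+\delta_{CM}(S)\geq\frac{(n+1)V_1}{\ell\,m_1t_1^n\,\E\,G^r}=\frac{(1-\varepsilon)^{-s}}{\E\,G^r}\,.
\end{equation}

It remains to estimate $A_F(S)$. The set $X$ contains $\{(x,z)\mid z<\rho(\ell-,x)\}$, so $\int_\Omega\rho(\ell-,x)\dd\mu\leq m_1$. As $\rho$ is nonincreasing, for $t\geq\ell$ we get
\[
V(B_t)\leq V(B_\ell)+s\,m_1(t^{n+1}-\ell^{n+1})<\infty\,.
\]
Now $B_\ell=C(S)\cap\{\tau<\ell\}$ has volume $V-V_1\varepsilon$. Therefore $V(B_\ell)\leq V(B_{t_1})\leq V$. Applying \eqref{eq:AFbound} with $t'=\ell$ and with $t'=t_1$ gives
\[
A_F(S)\leq2(n+1)\mathcal E(S)\qquad\text{and}\qquad A_F(S)\leq2a\,.
\]
By \eqref{eq:CMred} and Lemma~\ref{lem:CM},
\[
\delta_{CM}^*(S)\geq\frac{s^2\Lambda_n}2a^2\geq\frac{A_F(S)^2}{C_n^*}\,.
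\]
In particular $\mathcal E(S)\leq\delta_{CM}(S)$, and both estimates are proved.

The optimality of $2(n+1)$ is part of \cite[Corollary~1.3]{LP25}. For $C_n^*$, take the hypersurface of Subsection~\ref{subsec:sharp} in $\Lo^{n+1}$ with $\sigma=\sigma_*$, $t_-^{n+1}=1-\varepsilon$ and $t_+^{n+1}=1+k_n\varepsilon$. Then $A_F(S)=2\sigma_*\varepsilon$, and \eqref{eq:CMred} holds with equalities. As $\varepsilon\to0$,
\[
\delta^*_{CM}(S)=\frac{s^2}2(n+2+nk_n)\,\varepsilon^2+O(\varepsilon^3)=\frac{A_F(S)^2}{C_n^*}+O(\varepsilon^3)\,.
\]
This completes the proof.\hfill\qed

\section{Hausdorff stability}\label{sec:H}

In the first three subsections, $\Omega\subset\HH^n$ is a compact Lipschitz domain and $S$ is the graph of $f=e^u$, where $u$ is $1$-Lipschitz in the intrinsic metric. Constants $c,C>0$ may depend on $\Omega$. If $A(S)=0$, all deficits are infinite and there is nothing to prove. From \cite[Subsection~3.2 and Proposition~1.2]{LP25} we recall that $A(S)=\int_\Omega e^{nu}\sqrt{1-|\nabla u|^2}\dd\mu$ and
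\begin{equation}\label{eq:rel}
\delta_{CM}=(1+\delta_{BE})\big(1-(n+1)\mathcal E\big)^{-s}-1\geq\mathcal E+\delta_{BE}\,.
\end{equation}
This already gives the last two inequalities in \eqref{eq:H}.

\subsection{Preliminary bounds on the energy of a spike}
Put
\[
Q(p)\coloneqq1-\sqrt{1-p^2}\,,\qquad\psi(u)\coloneqq s+re^{(n+1)u}-e^{nu}\,,
\]
\[
\D(u)\coloneqq\int_\Omega\big(\psi(u)+e^{nu}Q(|\nabla u|)\big)\dd\mu\,.
\]
We have $p^2/2\leq Q(p)\leq p^2$. Since $\psi'(u)=ne^{nu}(e^u-1)$, we also have $\psi(u)\geq c\min\{u^2,1\}$, and $\psi(u)\leq Cu^2$ for $|u|\leq1$. Young's inequality $t_0^n\leq s+rt_0^{n+1}$ gives
\begin{equation}\label{eq:D}
m\,t_0^n-A(S)\leq\D(u)\,,\qquad\text{with equality if }t_0=1\,.
\end{equation}

For $q\geq0$ and $0\leq h<1$ define
\[
\Gamma(q)\coloneqq\int_0^1\big(\sqrt{t^{2n-2}+q^2}-t^{n-1}\big)\dd t\,,\qquad\Gamma^*(h)\coloneqq\sup_{q\geq0}\big(qh-\Gamma(q)\big)\,.
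\]
The derivative $\Gamma'(q)=\int_0^1q\,(t^{2n-2}+q^2)^{-1/2}\dd t$ increases from $0$ to $1$. As $q\to0$, it is asymptotic to $q$, $q\ln(1/q)$ and $b_nq^{1/(n-1)}$ for $n=1$, $n=2$ and $n\geq3$, respectively. Since $(\Gamma^*)'$ is the inverse of $\Gamma'$, integration gives, as $h\to0$,
\begin{equation}\label{eq:Gamma}
\Gamma^*(h)\sim\beta_n\,\omega_n(h)\,,\qquad\beta_1=\beta_2=\frac12\,,\qquad\beta_n=\frac1{n\,b_n^{n-1}}\quad(n\geq3)\,.
\end{equation}
Thus the right side of \eqref{eq:Hconst} is $|\Sph^{n-1}|\beta_n$.

\begin{lem}\label{lem:spike}
Let $B^+\subset\R^n$ be a closed half-ball centered at $0$, of radius $R_0\leq1$. Let $w$ be a $1$-Lipschitz function on $B^+$ with mean value $\bar w\leq w(0)$. Then
\[
\int_{B^+}Q(|\nabla w|)\geq\frac{|\Sph^{n-1}|}2\,\Gamma^*\big(w(0)-\bar w\big)\,.
\]
\end{lem}

\begin{proof}
For $0\leq p\leq1$ and $q,t\geq0$, the Cauchy--Schwarz inequality gives
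\begin{equation}\label{eq:CS}
qp\leq t^{n-1}Q(p)+\sqrt{t^{2n-2}+q^2}-t^{n-1}\,,
\end{equation}
with equality if $p=q(t^{2n-2}+q^2)^{-1/2}$. Hence, for almost every direction $\theta$ and all $R\leq R_0$,
\[
q\big(w(0)-w(R\theta)\big)\leq\int_0^{R_0}Q\big(|\nabla w|(t\theta)\big)t^{n-1}\dd t+\Gamma(q)\,.
\]
Average over $R\theta\in B^+$ and take the supremum over $q$.
\end{proof}

By compactness there are $L\geq1$ and $R_0\in(0,1]$ with the following property. For every $x_0\in\Omega$ there is an $L$-bi-Lipschitz embedding $\chi:B^+\to\Omega$ with $\chi(0)=x_0$. Indeed, use finitely many charts onto open subsets of a closed half-space, and note that each point of that half-space is the center of half-balls contained in it. If $\partial\Omega$ is $C^1$, then $L$ can be taken arbitrarily close to $1$, by using small $C^1$-charts whose differential at the base point is an isometry. Since $B^+$ is convex, $u\circ\chi$ is $L$-Lipschitz.

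\subsection{Proof of Theorem \ref{thm:H}}
Rescale $S$ so that $t_0=1$. Then $\D(u)\leq m\,\delta_{BE}(S)$ by \eqref{eq:D}, and $h_+\coloneqq\max u$ and $h_-\coloneqq-\min u$ are nonnegative. Moreover,
\[
A_H(S)=\frac{1-e^{-h_+-h_-}}2\leq\frac{h_++h_-}2\,.
\]

Put $\varepsilon\coloneqq\|u\|_{L^\infty}$ and $\varepsilon'\coloneqq\min\{\varepsilon,R_0\}$. Near a maximum point of $|u|$ we have $|u|\geq\varepsilon'/2$ on a set of measure at least $c\,\varepsilon'^{\,n}$. So $\D(u)\geq c\,\varepsilon'^{\,n+2}$. Since $A_H\leq1/2$, it suffices to prove all lower bounds when $\varepsilon$ is small.

Let $\D_\pm$ be the part of the integral $\D(u)$ over $\{\pm u>0\}$. Choose $\chi$ centered at a maximum point of $u_\pm\coloneqq\max\{\pm u,0\}$, and let $w\coloneqq L^{-1}u_\pm\circ\chi$. This function is $1$-Lipschitz, and
\[
w(0)=\frac{h_\pm}L\,,\qquad\bar w\leq C\sqrt{\D_\pm}\,,\qquad\int_{B^+}Q(|\nabla w|)\leq L^ne^{n\varepsilon}\,\D_\pm\,.
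\]
Fix $\eta\in(0,1)$. If $\bar w\geq\eta\,w(0)$, we use the second of these relations, and otherwise Lemma~\ref{lem:spike}. This yields
\begin{equation}\label{eq:Dpm}
\D_\pm\geq\min\Big\{c\,\eta^2h_\pm^2\,,\ \frac{|\Sph^{n-1}|}{2L^ne^{n\varepsilon}}\,\Gamma^*\Big(\frac{(1-\eta)h_\pm}L\Big)\Big\}\,,
\end{equation}
where $c$ depends on $L$ and $R_0$. For $\eta=1/2$, \eqref{eq:Gamma} gives $\D_\pm\geq c\,\omega_n(h_\pm)$. Since $\omega_n$ is increasing and convex on $[0,1)$,
\begin{equation}\label{eq:convex}
\omega_n(h_+)+\omega_n(h_-)\geq2\,\omega_n(A_H(S))\,.
\end{equation}
This proves \eqref{eq:H}.

Now let $n\geq2$, let $\partial\Omega$ be $C^1$, and let $A_H(S)\to0$, so that $\varepsilon\to0$. Since $h^2/\omega_n(h)\to\infty$ as $h\to0$, the minimum in \eqref{eq:Dpm} is eventually the second term. By \eqref{eq:Gamma} and \eqref{eq:convex}, the left side of \eqref{eq:Hconst} is at least $|\Sph^{n-1}|\beta_n(1-\eta)^nL^{-2n}$. Letting $\eta\to0$ and $L\to1$ gives the lower bound in \eqref{eq:Hconst}.

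Finally, let $n=1$, $h\coloneqq h_++h_-\geq2A_H(S)$, and $w\coloneqq u+h_-\geq0$. The normalization $t_0=1$ and Jensen's inequality imply $\int_\Omega u\leq0$. Also $\mathcal E(S)=\frac12(1-e^{-2h_-})$. Therefore $\int_\Omega w\leq m\,h_-\leq C\mathcal E(S)$, and \eqref{eq:rel} gives
\[
\int_\Omega\big(w+w'^2\big)\leq C\,\delta_{CM}(S)\,.
\]
For small $h$, a point where $w=h$ is an endpoint of an interval of length $\sqrt h$ in $\Omega$. Either $w\geq h/2$ on this interval, or $w$ drops by $h/2$ on it and $\int w'^2\geq h^2/(4\sqrt h)$. In both cases the integral above is at least $h^{3/2}/4$. So $A_H(S)^{3/2}\leq C\delta_{CM}(S)$.

The matching upper bounds are given in the next subsection.\hfill\qed

\subsection{Sharpness of the moduli and of the constant}
Consider families with $\|u\|_{L^\infty}\to0$ and $\D(u)\to0$. Then $A(S)\to m$, and \eqref{eq:D} gives
\begin{equation}\label{eq:upper}
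m\,\delta_{BE}(S)\leq(1+o(1))\int_\Omega Q(|\nabla u|)\dd\mu+C\int_\Omega u^2\dd\mu\,.
\end{equation}
If $\min u=0$, then $\mathcal E\leq C\int_\Omega u$. By \eqref{eq:rel} we have $\delta_{CM}\leq C(\delta_{BE}+\mathcal E)$ and $\delta^*_{CM}\leq C(\delta_{BE}+\mathcal E^2)$.

Take $u=W(d_{\HH}(\cdot,x_0))$ for an interior point $x_0$ and one of the following $1$-Lipschitz profiles of small height $h$. In each case $A_H(S)\sim h/2$.
\begin{itemize}
\item For $n\geq3$ let $W(t)=(h-t)_+$. Then $\int|\nabla u|^2=O(h^n)$ and $\int u=O(h^{n+1})$.
\item For $n=2$ let $W(t)=h\min\{1,\ln_+(\sqrt h/t)/\ln(1/\sqrt h)\}$. Then both $\int|\nabla u|^2$ and $\int u$ are $O(h^2/\ln(1/h))$.
\item For $n=1$ let $W(t)=h(1-t/R)_+$. Then $\int u'^2=O(h^2/R)$ and $\int u=O(hR)$.
\end{itemize}
For $n\geq2$ all three deficits are therefore $O(\omega_n(h))$. For $n=1$, a fixed small $R$ gives $\delta_{BE}\leq\delta_{CM}^*=O(h^2)$, and $R=\sqrt h$ gives $\delta_{CM}=O(h^{3/2})$. Hence all rates are optimal.

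For the upper bound in \eqref{eq:Hconst}, fix distinct points $x_\pm\in\partial\Omega$ and a small $R<d_\HH(x_+,x_-)/2$. For $0<h<R$ choose $q$ with $\Gamma'(q)=h/R$, and let
\[
W(t)\coloneqq R\int_{\min\{t/R,1\}}^1\frac{q\dd\xi}{\sqrt{\xi^{2n-2}+q^2}}\,,\qquad u\coloneqq W(d_\HH(\cdot,x_+))-W(d_\HH(\cdot,x_-))\,.
\]
Then $u$ is $1$-Lipschitz, $W(0)=h$, and $A_H(S)\sim h$. By the equality case of \eqref{eq:CS} and by \eqref{eq:Gamma},
\[
\int_0^RQ(|W'|)\,t^{n-1}\dd t=R^n\Gamma^*(h/R)\sim\beta_n\omega_n(h)\qquad\text{as }h\to0\,.
\]
By Poincar\'e's inequality, $\int_0^RW^2t^{n-1}\dd t$ is at most $CR^2$ times this quantity. Since $\partial\Omega$ is $C^1$, the part in $\Omega$ of the sphere of radius $t$ about $x_\pm$ has measure $(\frac12+o(1))|\Sph^{n-1}|t^{n-1}$ as $t\to0$. We insert this into \eqref{eq:upper} and let first $h\to0$ and then $R\to0$. This shows that the left side of \eqref{eq:Hconst} is at most $|\Sph^{n-1}|\beta_n$.

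\subsection{Proof of Proposition \ref{prp:dust}}
We use the dust solutions of Lema\^itre, Tolman and Bondi \cite{Bo47}.

\emph{The metric.} For $\nu\geq0$ let $a(t,\nu)>0$ be the maximal solution of
\[
\ddot a=-\nu a^{-2}\,,\qquad a(0)=\dot a(0)=1\,.
\]
It is concave in $t$ and satisfies $\dot a^2=2\nu/a+1-2\nu$. It expands forever if $\nu\leq1/2$, and it collapses to $0$ in finite time otherwise. For $\nu=20$ it collapses before $t=1$, because $a\leq1+t-\nu t^2/8$ for $0\leq t\leq1$. The function $z\coloneqq-\partial_\nu a$ solves $\ddot z=a^{-2}+2\nu a^{-3}z$ with vanishing initial data, so $z\geq0$.

Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. In polar coordinates on $\R^3$ with radius $\varrho$, set
\[
\nu(\varrho)\coloneqq\frac{60}{\varrho^3}\int_0^\varrho\zeta(\xi/\varepsilon)\,\xi^2\dd\xi\,,\qquad R(t,\varrho)\coloneqq\varrho\,a(t,\nu(\varrho))\,,\qquad N\coloneqq1+\varrho^2(1-2\nu)\,.
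\]
The function $\nu$ is nonincreasing and equals $20$ on $[0,\varepsilon]$. The mass $\varrho^3\nu$ is nondecreasing, constant for $\varrho\geq2\varepsilon$, and at most $160\varepsilon^3$. Moreover, $\varrho^2\nu\leq80\varepsilon^2$, so $N>0$ for small $\varepsilon$. Finally,
\begin{equation}\label{eq:Rprime}
\partial_\varrho R=a+\varrho z|\nu'|\geq a>0\,,\qquad\dot R^2=\frac{2\varrho^3\nu}R+N-1\,.
\end{equation}
Wherever $a$ is defined, the metric
\[
g\coloneqq-\mathrm dt^2+\frac{(\partial_\varrho R)^2}N\,\mathrm d\varrho^2+R^2g_{\Sph^2}
\]
is thus a smooth Lema\^itre--Tolman--Bondi metric, of Robertson--Walker form for $\varrho<\varepsilon$. Its Ricci tensor is
\[
\Ric=\frac{2(\varrho^3\nu)'}{R^2\partial_\varrho R}\Big(\mathrm dt^2+\frac12g\Big)\,,
\]
so the strong energy condition holds. The hypersurface $P_\varepsilon\coloneqq\{t=0\}$ has $H=3$. Its metric $\mathrm d\varrho^2/N+\varrho^2g_{\Sph^2}$ is complete and converges uniformly to the hyperbolic metric.

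\emph{The hypersurface.} Let $t_\varepsilon(\nu)$ be the positive time at which $a=\varepsilon^2$, with $t_\varepsilon(\nu)=\infty$ for $\nu\leq1/2$. This function is smooth for $\nu>1/2$ and tends to $\infty$ as $\nu\downarrow1/2$. Hence
\[
f(\varrho)\coloneqq\min\{2,t_\varepsilon(\nu(\varrho))\}
\]
is Lipschitz. It satisfies $f(0)<1$, and $f=2$ for $\varrho\geq7\varepsilon$.

Consider a point of the graph of $f$ at which $f'\neq0$. There $\varrho\geq\varepsilon$, $\nu>1/2$ and $a=\varepsilon^2$. Differentiating the last identity gives $|\dot a|f'=z|\nu'|$. So \eqref{eq:Rprime} yields
\[
\partial_\varrho R=\varepsilon^2+|\dot R|f'\,,\qquad\dot R^2=\frac{2\varrho^2\nu}{\varepsilon^2}+N-1>N\,.
\]
Thus $f'^2<(\partial_\varrho R)^2/N$, with a uniform margin, and the graph of $f$ is spacelike. Future-directed causal curves can therefore cross it only upwards, so it is achronal.

On $\{0\leq t\leq f\}$ we have $a\geq\varepsilon^2$ by concavity. There the metrics of the slices dominate $\varepsilon^4$ times the complete metric of $P_\varepsilon$. Hence every past-inextendible causal curve starting in this region reaches $P_\varepsilon$. The region thus lies in the Cauchy development $M_\varepsilon$ of the acausal hypersurface $P_\varepsilon$, which is open and globally hyperbolic \cite[Chapter~14]{On83}. In this region $\tau=t$, and the rays are the $t$-lines. Let $S_\varepsilon$ be the graph of $f$ over $\{\varrho\leq1\}$. Then $\min_{S_\varepsilon}\tau<1$ and $\max_{S_\varepsilon}\tau=2$.

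\emph{The deficit.} For fixed $\varrho>0$ and $\varepsilon\to0$, both $\nu$ and $\varrho\nu'$ tend to $0$. Hence $J=a^2\partial_\varrho R\to(1+t)^3$, and eventually $f=2$. Also $J\leq27$ on $C(S_\varepsilon)$ by \eqref{eq:mono}. Dominated convergence gives $t_0\to2$, and Fatou's lemma gives $\liminf A(S_\varepsilon)/m\geq27=y(2)^3$. Since $A(S_\varepsilon)\leq m\,y(t_0)^3$ by Theorem~\ref{thm:K}, the ratio tends to $1$.\hfill\qed

\end{document}
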